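# Blow-up and loss of uniqueness for damage processes in thermoviscoelastic materials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the three-dimensional model of irreversible damage in thermoviscoelastic materials with damage-dependent thermal expansion is in general not globally well posed, even for smooth data. For constant heat capacity and conductivity, and the ordinary Laplacian in the flow rule, we construct smooth coefficients, initial data and sources for which the temperature blows up at one point. The solution then has a continuum of continuations. All of them are classical away from this single space-time point and satisfy the energy and entropy balances with equality. The result holds with and without the small perturbation assumption.

**AMS subject classification:** 35B44, 35A02, 74A45, 74F05.

## 1 Introduction

Let $\Omega\subset\mathbb R^3$ be a bounded smooth domain. This paper concerns the system

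$$c\theta_t-\kappa\Delta\theta+\rho(\chi)\theta\operatorname{div}u_t+\theta\chi_t+\rho'(\chi)\theta\,\chi_t\operatorname{div}u=\delta\mathcal D+g,\tag{1.1a}$$

$$u_{tt}-\operatorname{div}\big(b(\chi)\mathbf C\varepsilon(u)+a(\chi)\mathbf D\varepsilon(u_t)\big)+\nabla(\rho(\chi)\theta)=\ell,\tag{1.1b}$$

$$\chi_t+\partial I_{[0,\infty)}(\chi)+\partial I_{(-\infty,0]}(\chi_t)-\Delta\chi+\gamma(\chi)+\tfrac12b'(\chi)\mathbf C\varepsilon(u):\varepsilon(u)\ni\theta+\rho'(\chi)\theta\operatorname{div}u\tag{1.1c}$$

in $\Omega\times(-T,T)$, where $\mathcal D=a(\chi)\mathbf D\varepsilon(u_t):\varepsilon(u_t)+\chi_t^2$. We prescribe $\theta,u,u_t,\chi$ at $t=-T$ and impose

$$\partial_n\theta=0,\qquad u=0,\qquad\partial_n\chi=0\qquad\text{on }\partial\Omega.\tag{1.2}$$

Here $\theta$ is the absolute temperature, $u$ the displacement, $\varepsilon(u)$ its symmetric gradient, and $\chi\in[0,1]$ the proportion of sound material. The functions $a,b,\rho$ describe how damage affects viscosity, stiffness and thermal expansion, while $g\ge0$ is a heat source and $\ell$ a force. The system arises in Frémond's theory [5] from the free energy density

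$$c\theta(1-\log\theta)+\tfrac12|\nabla\chi|^2+\widehat\gamma(\chi)+I_{[0,\infty)}(\chi)+\tfrac12b(\chi)\mathbf C\varepsilon(u):\varepsilon(u)-\theta\chi-\rho(\chi)\theta\operatorname{div}u,$$

where $\widehat\gamma'=\gamma$. For $\delta=1$ it is thermodynamically consistent. The choice $\delta=0$ is the small perturbation assumption.

Heinemann and Rocca [6] obtained global weak solutions for $\delta=0$, with a $p$-Laplacian, $p>3$, and with heat capacity and conductivity growing in $\theta$. Rocca and Rossi [11] obtained entropic solutions for $\delta=1$, constant $\rho$ and superlinear conductivity. Both papers leave uniqueness open. Local well-posedness of a related model is proved in [2]. Weak-strong uniqueness is known for isothermal damage [8] and for a phase-field model without displacements [9]. Without damage, Winkler constructed global generalized solutions for constant heat capacity [14]. He also proved blow-up for a scalar model whose viscosity and stiffness grow superlinearly with the temperature [15].

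Two questions remain behind these results. Do smooth solutions stay smooth? If not, do the two laws of thermodynamics select one weak solution? For (1.1), with general smooth coefficient functions, we answer both in the negative (Theorem 3.3). The source of the singularity is the term $\rho'(\chi)\theta\operatorname{div}u$ studied in [6]. In a strongly compressed body it allows heat to drive damage, and the gradient energy released by damage feeds the heat.

The proof has three parts.

1. We prescribe a self-similar damage field for all $t\in\mathbb R$, compute temperature and velocity from it, and read off the coefficients. Such inverse constructions are familiar from the regularity theory of parabolic systems; see [10]. Here they must respect the thermodynamic structure, the positivity of $\theta$ and the sign of $\chi_t$.
2. The dilation would in general diverge logarithmically at $x=0$, both before and after the singular time. We remove these two obstructions by inserting two small Aubin–Talenti bubbles into the damage field.
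3. A third bubble makes the solution strongly unstable for $t>0$, and the instability produces the other continuations.

The last mechanism was proposed for the Navier–Stokes equations by Jia and Šverák [7] and realized, with a singular force, in [1]. Our data and sources are smooth, because the evolution creates the singular state itself. Multiple continuation after blow-up is known for the supercritical semilinear heat equation [4]. Closest in spirit is the work of Dahne and Šverák [3], who join backward and forward self-similar solutions of the complex Ginzburg–Landau equation.

Section 2 fixes assumptions and notation, and Section 3 states the result. The self-similar solution is built in Section 4. In Section 5 we transfer it to $\Omega$ and construct the continuations.

## 2 Notation and assumptions

**Assumptions**

- **(A1)** $\Omega\subset\mathbb R^3$ is a bounded $C^\infty$-domain containing a ball $B_{5r_0}$ centered at $0$.
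- **(A2)** $c,\kappa>0$ are constants, and $\delta\in\{0,1\}$.
- **(A3)** $\mathbf C$ and $\mathbf D$ are constant, isotropic, and positive definite on symmetric matrices.

We write $r=|x|$ and $k=\kappa/c$. By (A3) there is $\nu>0$ such that $\operatorname{div}\mathbf D\varepsilon(V)=\nu\Delta V=\nu\nabla\operatorname{div}V$ for all radial vector fields $V$. We fix a smooth nonincreasing function $\zeta$ with $\zeta=1$ on $[0,1]$ and $\zeta=0$ on $[2,\infty)$.

Let $\Sigma=(\mathbb R^3\times\mathbb R)\setminus\{(0,0)\}$. On $\Sigma$ define $d>0$ and $\omega\in[-\pi/2,\pi/2]$ by
$$|x|^2+it=d^2e^{i\omega},\qquad\text{so that}\qquad\omega_t=d^{-2}\cos\omega=|x|^2d^{-4}.$$
A function has *degree* $\alpha$ if $f(\lambda x,\lambda^2t)=\lambda^\alpha f(x,t)$ for all $\lambda>0$. For noninteger $\beta>0$, let $Y^\beta_\alpha$ be the space of such functions of local class $C^{\beta,\beta/2}$, normed on the shell $\{1\le d\le2\}$. The space $Y^0_\alpha$ carries the maximum norm.

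A *profile* is a smooth function of $\omega\in[-\pi/2,\pi/2]$. By Whitney's theorem on even functions, profiles are exactly the smooth radial functions of degree $0$ on $\Sigma$. We put
$$\langle P\rangle=(4\pi\nu)^{-3/2}\int_{\mathbb R^3}P(x,-1)e^{-|x|^2/4\nu}\,dx .$$

Finally, let $Q(\xi)=(1+|\xi|^2)^{-1/2}$, so that $\nabla Q=-\xi Q^3$ and $-\Delta Q=3Q^5$. Since $Q$ is extremal in Sobolev's inequality [13], the form $\int|\nabla f|^2-15Q^4f^2$ is nonnegative on the hyperplane $\int Q^5f=0$. It is negative at $Q$. Hence $\Delta+15Q^4$ has exactly one positive eigenvalue $\lambda_0$. Its $L^2$-normalized eigenfunction $\Phi$ is positive and decays exponentially with its derivatives, and
$$\int_{\mathbb R^3}\big(15Q^4f^2-|\nabla f|^2\big)\le\lambda_0\Big(\int_{\mathbb R^3}f\Phi\Big)^2\qquad\text{for all }f\in H^1(\mathbb R^3).\tag{2.1}$$

## 3 Notion of solutions and main result

To make the non-uniqueness statement strong, we use a restrictive notion of solution.

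**Definition 3.1.** A triple $(\theta,u,\chi)$ is an *almost classical solution* if the following hold on $(\overline\Omega\times[-T,T])\setminus\{(0,0)\}$.

1. $\theta,\chi,u,u_t$ are of class $C^{2,1}$, $0<\chi<1$, and (1.1), (1.2) are satisfied pointwise.
2. $\theta\ge C^{-1}d^{-2}$, and $|\partial_t^i\nabla^jf|\le Cd^{\alpha-2i-j}$ for $2i+j\le2$, where $(f,\alpha)$ is any of $(\theta,-2)$, $(\chi,0)$, $(u,1)$, $(u_t,-1)$.

**Lemma 3.2.** *An almost classical solution satisfies (1.1) in distributions, with $\theta\in W^{2,1}_q$ for $q<5/4$, $u_t\in W^{2,1}_q$ for $q<5/3$, and $\chi\in W^{2,1}_q$ for $q<5/2$. For all $-T\le t_1<t_2\le T$,*
$$\Big[\int_\Omega c\theta+\tfrac12|u_t|^2+\tfrac12b(\chi)\mathbf C\varepsilon(u):\varepsilon(u)+\tfrac12|\nabla\chi|^2+\widehat\gamma(\chi)\Big]_{t_1}^{t_2}=\int_{t_1}^{t_2}\!\!\int_\Omega g+\ell\cdot u_t-(1-\delta)\mathcal D,$$
*and, in distributions,*
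$$\partial_t\big(c\log\theta+\chi+\rho(\chi)\operatorname{div}u\big)-\kappa\Delta\log\theta=\kappa|\nabla\log\theta|^2+\frac{\delta\mathcal D+g}{\theta}.$$
*Two almost classical solutions with the same data coincide for $t<0$.*

**Proof.** The function $d^{-j}$ is locally integrable in space-time for $j<5$. Cutting out $\{d<\iota\}$ in an integration by parts produces errors $O(\iota)$. Hence the pointwise derivatives are weak derivatives. The entropy balance is (1.1a) divided by $\theta$. Testing (1.1) with $1,u_t,\chi_t$ gives the energy balance for $t\neq0$. The energy is continuous at $t=0$ because its density is at most $C|x|^{-2}$.

For $t\le t_1<0$, let $(\theta',u',\chi')$ be the difference of two solutions. Test the differences of the equations with $\theta',u'_t,\chi'_t$. All coefficients are bounded and $\partial I_{(-\infty,0]}$ is monotone. By the inequalities of Korn and Young,
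$$y=\|\theta'\|_{L^2}^2+\|u'_t\|_{L^2}^2+\|\nabla u'\|_{L^2}^2+\|\chi'\|_{H^1}^2$$
satisfies $\dot y\le Cy$. Thus $y=0$. $\square$

**Theorem 3.3.** *Assume (A1)–(A3), and let $m\in\mathbb N$ and $\eta_0>0$. There exist $a,b,\rho,\gamma\in C^\infty([0,1])$ with*
$$a,b,\rho>0,\qquad a'\ge0,\qquad\|\rho\|_{C^m}+\|b-1\|_{C^m}<\eta_0,$$
*a time $T>0$, initial data in $C^\infty(\overline\Omega)$, and sources $g\ge0$ and $\ell$ in $C^\infty(\overline\Omega\times[-T,T])$ vanishing for $|x|\le r_0$, with the following properties.*

1. *The problem has a unique classical solution on $[-T,0)$. It is $C^\infty$ and satisfies*
$$\frac{C^{-1}}{|x|^2+|t|}\le\theta(x,t)\le\frac{C}{|x|^2+|t|}.$$
2. *It extends to a family of almost classical solutions on $[-T,T]$, indexed by $\varsigma\in[0,\varsigma_0]$ with $\varsigma_0>0$. Any two of them differ at all sufficiently small positive times.*

**Remark 3.4.** The coefficient functions are constructed rather than given. They satisfy assumptions (A4), (A5) and (A7) of [6]. The initial compression is large, and the sources serve only to fit the solution to (1.2). The theorem makes no claim for constant $\rho$, or under the growth conditions and the hypothesis $p>3$ of [6]. It does show that these hypotheses cannot all be dropped from the existence theorem there: its $L^\infty(L^2)$-bound for the enthalpy fails here, since $\|\theta(t)\|_{L^2}\sim|t|^{-1/4}$.

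## 4 Existence of a self-similar solution

### 4.1 The temperature

Let $\mathcal G_kf(t)=\int_{-\infty}^te^{k(t-t')\Delta}f(t')\,dt'$.

**Lemma 4.1.** *For $\alpha\in\{-1,-2\}$, the operator $\mathcal G_k:Y^\beta_{\alpha-2}\to Y^{\beta+2}_\alpha$ is bounded. Moreover $\|\mathcal G_kf\|_{Y^0_\alpha}\le C\|f\|_{L^3(1\le d\le2)}$.*

**Proof.** Evaluate $\mathcal G_kf$ at a point with $d\sim1$. The shell $d\sim2^j$ contributes $O(2^{j(\alpha+3)})$ as $j\to-\infty$ and $O(2^{j\alpha})$ as $j\to\infty$. For the remaining shells, use that the heat kernel lies in $L^{3/2}_{\rm loc}(\mathbb R^4)$. This gives the second assertion, and interior Schauder estimates give the first. $\square$

For a profile $\chi$ define
$$F[\chi]=\chi_t-\Delta\chi,\qquad q[\chi]=\delta\chi_t^2-\chi_tF[\chi],\qquad\Theta[\chi]=c^{-1}\mathcal G_kq[\chi].$$
Thus $\Theta[\chi]$ is the temperature generated by $\chi$ when the velocity is neglected. The source $q[\chi]$ changes sign, so positivity of $\Theta[\chi]$ needs an argument.

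**Lemma 4.2.** *There is a profile $\chi^\circ$ with values in $(1/4,3/4)$ and $\partial_\omega\chi^\circ<0$ such that $\Theta^\circ=\Theta[\chi^\circ]$ is positive on $\Sigma$ and $\Theta^\circ(0,-1)>\langle\Theta^\circ\rangle$.*

**Proof.** Take a nonconstant, nonincreasing profile $\chi$ with values in $(1/4,3/4)$ such that $n(r)=(r\chi_r(r,-1))^2$ is supported in $[\iota,2\iota]$, where $\iota<1/2$. At $t=-1$ we have $\chi_t=r\chi_r/2$. Therefore
$$rq=\frac{n'}4+jn,\qquad j(r):=\frac1{2r}-\frac{(1-\delta)r}4\ge\frac1{4r}\quad\text{on }\operatorname{supp}n .$$
The function $U=c\Theta[\chi](\cdot,-1)$ solves $U+rU'/2-k\Delta U=q$, that is, $(r^2U/2-k(rU)')'=rq$. Set
$$w=e^{-r^2/4k},\qquad I(r)=\int_0^rw,\qquad K(r)=\int_0^rjn,\qquad J=\frac n4+K.$$
One integration gives
$$-k\,(wrU)'=w\,\big(J-kU(0)\big).\tag{4.1}$$
Since $rU$ is bounded, it follows that $kU(0)I(\infty)=\int_0^\infty wJ>0$ and
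$$kI(\infty)\,wrU=I(r)\int_r^\infty wJ-\big(I(\infty)-I(r)\big)\int_0^rwJ .$$
As $I>rw$, we have $jI>w/4$ on $\operatorname{supp}n$. Hence
$$\int_r^\infty wJ\ge K(r)\big(I(\infty)-I(r)\big),\qquad\int_0^rwJ=K(r)I(r)-\int_0^rn\Big(jI-\frac w4\Big)\le K(r)I(r).$$
At least one of these inequalities is strict, so $U>0$. The second one at $r=\infty$ gives $kU(0)<K(\infty)$. By (4.1), $r^2U\to2(K(\infty)-kU(0))>0$ as $r\to\infty$. Thus $\Theta[\chi](\cdot,0)$ is a positive multiple of $|x|^{-2}$. Since $q=0$ for $t>0$, we conclude that $\Theta[\chi]>0$ on $\Sigma$.

Let $N=\int n$. The function $J-K(\infty)$ is supported in $[0,2\iota]$ and has $L^1$-norm at most $2N$. Hence $kU(0)=K(\infty)+O(N)$, where $K(\infty)\ge N/(8\iota)$. Integrating (4.1) from $r$ to $\infty$ gives $rU=O(N)$, and so $\langle\Theta[\chi]\rangle=O(N)$. These bounds are uniform in $\iota$. For small $\iota$ we obtain $\Theta[\chi](0,-1)>\langle\Theta[\chi]\rangle$.

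By Lemma 4.1, both properties persist when a small positive multiple of $\omega$ is subtracted from $\chi$. $\square$

### 4.2 The velocity

Call a profile $a$ *admissible* if it is positive and nonincreasing, equals $1$ for $\omega\le\pi/4$, and is constant near $\pi/2$. Given a radial pressure $P\in Y^\beta_{-2}$ with $\beta>1$, we solve
$$V_t-\operatorname{div}(a\mathbf D\varepsilon(V))=-\nabla P\tag{4.2}$$
by $V[P]=V^0+V^1$. Here $V^0=-\mathcal G_\nu\nabla P$, and $V^1$ is the energy solution of
$$V^1_t-\operatorname{div}(a\mathbf D\varepsilon(V^1))=\operatorname{div}\big((a-1)\mathbf D\varepsilon(V^0)\big),\qquad V^1=0\text{ for }t\le0 .$$
It exists because the squared spatial $L^2$-norm of $(a-1)\varepsilon(V^0)$ is a multiple of $t^{-1/2}$. By uniqueness, $V^1$ is radial of degree $-1$. By Lemma 4.1 and interior Schauder estimates, $V:Y^\beta_{-2}\to Y^{\beta+1}_{-1}$ is bounded and linear. Set
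$$H=P-a\nu\operatorname{div}V,\qquad H_\pm(P)=H(0,\pm1).$$

**Lemma 4.3.**

1. *$H_-(P)=\langle P\rangle$.*
2. *If $d^2P_n\to d^2P$ boundedly and almost everywhere, then $H_\pm(P_n)\to H_\pm(P)$.*
3. *If $P$ is smooth and positive, there is an admissible $a$ with $0<H_+(P)<P(0,1)$.*

**Proof.** Where $a$ is locally constant, (4.2) reads $V_t=-\nabla H$. Homogeneity and radial symmetry give $2tV_t=-\nabla(x\cdot V)$. In such a region, therefore,
$$\nabla(2tH-x\cdot V)=0.\tag{4.3}$$
At $t=-1$ this means $\nu\operatorname{div}V-x\cdot V/2=P-H_-(P)$. Integration against $e^{-|x|^2/4\nu}$ proves (1).

For $a\equiv1$, the function $2tH-x\cdot V^0$ is continuous, of degree $0$ and independent of $x$. It is thus constant on $\Sigma$. Consequently
$$\nu\operatorname{div}V^0+\tfrac12x\cdot V^0=P+\langle P\rangle\qquad\text{at }t=1,\tag{4.4}$$
and $H_+(P)=-\langle P\rangle$ in this case.

Under the convergence in (2), the radial ODE (4.4) shows that $V^0(\cdot,1)$ converges in $H^1(B_1)$. Then so does $V^1(\cdot,1)$, by the energy estimate and homogeneity. By (4.3), $H_+(P)$ is the mean of $H-x\cdot V/2$ over any ball around $0$ on which $a(\cdot,1)$ is constant. This proves (2).

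For (3), choose $a(\cdot,1)=\iota$ on $B_\iota$ and $a(\cdot,1)=1$ outside $B_{2\iota}$. The energy identity and homogeneity give, at $t=1$,
$$N^2:=\int a\mathbf D\varepsilon(V^1):\varepsilon(V^1)\le\int_{B_{2\iota}}(1-a)\mathbf D\varepsilon(V^0):\varepsilon(V^1).$$
On $B_{2\iota}$, the tensor $\mathbf D\varepsilon(V^0)$ is a constant multiple of the identity up to $O(\iota)$. Moreover $|V^1(2\iota)|\le\int_{2\iota}^\infty|\partial_rV^1|\,dr\le C\iota^{-1/2}N$. By the divergence theorem,
$$N^2\le C\iota^2|V^1(2\iota)|+C\int_{B_{2\iota}}(a+\iota)|\varepsilon(V^1)|\le C\iota^{3/2}N .$$
So the mean of $|\operatorname{div}V|$ over $B_\iota$ is $O(\iota^{-1/2})$. Since $V$ is radial, the mean of $|x\cdot V|$ is $O(\iota^{3/2})$. Hence $H_+(P)\to P(0,1)$ as $\iota\to0$. Along the segment joining this $a$ to the constant $1$, the number $H_+(P)$ varies continuously and ends at $-\langle P\rangle<0$. This proves (3). $\square$

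### 4.3 Choice of the damage profile

Fix $a$ by applying Lemma 4.3(3) to $\Theta^\circ$. We shall need $\operatorname{div}V=0$ on the axis $x=0$, which means
$$m_\pm(P):=P(0,\pm1)-H_\pm(P)=0 .$$
To leading order, the pressure belonging to $\chi$ will be
$$P[\chi]=\Big(A-\int_0^\omega\Big(\frac{F[\chi]}{\Theta[\chi]}-1\Big)\partial_\omega\chi\,d\omega\Big)\Theta[\chi].$$
By Lemmas 4.2 and 4.3, we can fix $A$ so large that $P^\circ=P[\chi^\circ]$ satisfies
$$P^\circ>0,\qquad0<m_\pm(P^\circ)<P^\circ(0,\pm1).\tag{4.5}$$

Define nonincreasing profiles by
$$Q_R^\pm=\mp\,\zeta\Big(\frac{|x|}{\sqrt{|t|}}\Big)\,Q\Big(\frac{x}{R\sqrt{|t|}}\Big)\quad\text{for }\pm t>0,\qquad Q_R^\pm=0\quad\text{otherwise}.$$
They lower the pressure on the axis without affecting it elsewhere.

**Lemma 4.4.** *Let $\chi$ range over a $C^\infty$-compact set of profiles with $\Theta[\chi]>0$, and let $\sigma_\pm$ be bounded. Put $\tilde\chi=\chi+R(\sigma_-Q_R^-+\sigma_+Q_R^+)$. As $R\to0$, we have uniformly $\Theta[\tilde\chi]\to\Theta[\chi]$ in $Y^0_{-2}$ and*
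$$P[\tilde\chi](x,\pm1)=P[\chi](x,\pm1)-\tfrac12\sigma_\pm^2Q(x/R)^6+o(1)d^{-2}.$$

**Proof.** We work at $t=\pm1$. There $\psi=\tilde\chi-\chi$ is supported in $r\le2$, and
$$|\psi_r|\le\frac{CR^2}{(R+r)^2},\qquad|\psi_t|\le CR,\qquad\Delta\psi=\pm\frac{3\sigma_\pm}RQ(x/R)^5+O(R^2).$$
Since $\chi_t=O(r^2)$, we get $q[\tilde\chi]-q[\chi]=O(R+Q(x/R)^5)$. This tends to $0$ in $L^3$, and Lemma 4.1 gives the first claim.

Since $\chi_r=O(r)$, we have $\psi_r\to0$ in $L^1(dr)$ and, up to errors tending to $0$ in $L^1(dr)$,
$$F[\tilde\chi]\tilde\chi_r-F[\chi]\chi_r=-\psi_r\Delta\psi=\tfrac12\sigma_\pm^2\,\partial_r\big(Q(x/R)^6\big).$$
The integral in the definition of $P$ equals $-\int_r^\infty(F/\Theta-1)\chi_r\,dr$. It therefore increases by $\sigma_\pm^2Q(x/R)^6/(2\Theta[\chi](0,\pm1))+o(1)$. $\square$

Fix $\sigma_0$ with $\sigma_0^2/2>P^\circ(0,\pm1)$. For $\sigma=(\sigma_-,\sigma_+)\in[0,\sigma_0]^2$ let
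$$\chi^\sigma=\chi^\circ+R_1\big(\sigma_-Q^-_{R_1}+\sigma_+Q^+_{R_1}\big),\qquad\chi=\chi^\sigma+R^{3/2}Q_R^+.\tag{4.6}$$
Apply Lemma 4.4 twice, the second time with amplitude $R^{1/2}$, and use Lemma 4.3(2). This shows that $m_\pm(P[\chi])$ is as close as we wish to $m_\pm(P^\circ)-\sigma_\pm^2/2$, if first $R_1$ and then $R$ are small.

In view of (4.5), we can thus fix $R_1$ so that for all small $R$ the profile $\chi$ has values in $(1/4,3/4)$, the function $d^2\Theta[\chi]$ has a uniform positive lower bound, and the following holds.

> **(M)** If $P$ is sufficiently close to $P[\chi]$ in $Y^0_{-2}$, then $m_\pm(P)>0$ for $\sigma_\pm=0$ and $m_\pm(P)<0$ for $\sigma_\pm=\sigma_0$. If $m_-(P)=m_+(P)=0$, then $d^2P$ has a uniform positive lower bound.

For the last assertion, note that $\sigma_\pm^2/2$ is then close to $m_\pm(P^\circ)<P^\circ(0,\pm1)$, and that $Q(x/R_1)^6\le1$ is small unless $x$ is near $0$.

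The last bubble in (4.6) is not needed until Section 5.

### 4.4 The coupled system

**Lemma 4.5.** *Let $R$ be small and $0<\eta\le\eta(R)$. There exist $\sigma\in[0,\sigma_0]^2$, functions $a,b,\rho,\gamma\in C^\infty([0,1])$ with $a,b,\rho>0$ and $a'\ge0$, and smooth radial $\theta>0$ and $u$ of degrees $-2$ and $1$, such that $(\theta,u,\chi)$ solves (1.1) on $\Sigma$ with $g=0$, $\ell=0$ and vanishing subgradients. Here $\chi$ is given by (4.6). For fixed $R$, and with all derivatives,*
$$\theta-\Theta[\chi]=O(\eta^2),\qquad u+\frac x{3\eta}=O(\eta),\qquad\rho=O(\eta),\qquad b-1=O(\eta^2),\tag{4.7}$$
*where the first two estimates refer to the shell $\{1\le d\le2\}$. Moreover, with $F=F[\chi]$,*
$$\theta\big(1+\rho'(\chi)\operatorname{div}u\big)=F,\qquad\max_{[0,1]}|\rho'|\le4\eta\sup_\Sigma|F/\theta-1|.\tag{4.8}$$

**Proof.** *Step 1: integration in time.* For radial $f\in Y^\beta_{-2}$ with $\beta>1$, set
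$$\tilde f=f-\frac{(1-\sin\omega)f(0,-1)+(1+\sin\omega)f(0,1)}{2d^2},\qquad\mathcal If=\int_{-\pi/2}^\omega\frac{d^2\tilde f}{\cos\omega}\,d\omega .$$
The integral converges because $\tilde f$ is Lipschitz in $x$ and vanishes on the axis. We have $(\mathcal If)_t=\tilde f$ and $x\cdot\nabla\mathcal If=-2t\tilde f$. Near the axis this gives
$$\mathcal If(x,t)=\mathcal If(0,t)-2t\int_0^1\tilde f(\lambda x,t)\,\frac{d\lambda}\lambda .$$
These formulas show that $\mathcal I:Y^\beta_{-2}\to Y^\beta_0$ is bounded.

*Step 2: a fixed point.* For radial $(\theta,e)$ near $(\Theta[\chi],0)$ in $Y^{3/2}_{-2}\times Y^{3/2}_0$, put
$$\varrho=A-\int_0^\omega\frac{F/\theta-1}{1+e}\,\partial_\omega\chi\,d\omega,\qquad V=V[\varrho\theta].$$
Consider the equations
$$\theta=\Theta[\chi]+\frac{\eta^2}c\,\mathcal G_k\big(\delta a\mathbf D\varepsilon(V):\varepsilon(V)-\varrho\theta\operatorname{div}V\big),\qquad e=-\eta^2\,\mathcal I\operatorname{div}V.\tag{4.9}$$
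The terms multiplying $\eta^2$ are locally Lipschitz in $(\theta,e)$. For small $\eta$, the contraction principle gives a solution depending continuously on $\sigma$.

If $\theta,e$ are of class $Y^\beta$, then $\varrho,V\in Y^{\beta+1}$ and $\theta\in Y^{\beta+2}$. It follows that $V\in Y^{\beta+2}$ and $e\in Y^{\beta+1}$. So the solution is smooth, and $\theta-\Theta[\chi]$ and $e$ are $O(\eta^2)$ in every $Y^\beta$.

By (M) and the Poincaré–Miranda theorem, there is $\sigma$ with $m_\pm(\varrho\theta)=0$. For this $\sigma$ we have $\varrho>0$, and $\operatorname{div}V=0$ on the axis.

*Step 3: displacement and thermal expansion.* Now $V=x\,d^{-2}n(\omega)$ with a profile $n$ vanishing at $\pm\pi/2$. Define a profile $f$ by $f'=\eta n/\cos\omega$ and $f(-\pi/2)=-1/(3\eta)$, and let $u=xf(\omega)$. Then
$$u_t=\eta V,\qquad\operatorname{div}u=-(1+e)/\eta .$$
Indeed, both sides of the second identity have degree $0$, the same time derivative, and the same value at $\omega=-\pi/2$.

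Since $\partial_\omega\chi<0$, every profile is a smooth function of $\chi$ on the range of $\chi$. In this way we regard $a$ and $\rho:=\eta\varrho$ as functions of $\chi$. Then $a'\ge0$ and $\rho'(\chi)\operatorname{div}u=F/\theta-1$. This is the identity in (4.8), and it turns (4.9) into (1.1a).

*Step 4: elastic terms.* Let $S$ be the radial normal component of $\mathbf C\varepsilon(u)$, and let $\mu$ be the shear modulus of $\mathbf C$. The radial and tangential stresses differ by $2\mu r\,\partial_rf$. Therefore $\operatorname{div}(b\mathbf C\varepsilon(u))=0$ holds if
$$\partial_\omega(bS)+4\mu bf'=0 .$$
Here $f'=O(\eta)$, and $S$ is a nonzero constant divided by $\eta$, plus $O(\eta)$. So this linear ODE has a smooth solution $b=1+O(\eta^2)$. With (4.2) we obtain (1.1b).

The function $\mathbf C\varepsilon(u):\varepsilon(u)$ is a profile. We may therefore set $\gamma(\chi)=-\frac12b'(\chi)\mathbf C\varepsilon(u):\varepsilon(u)$, and (1.1c) follows from (4.8).

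Finally we extend the coefficients to $[0,1]$. We extend $a$ by constants, and $b,\gamma$ by a bounded extension operator. For $\rho$ we cut off an extension of $\rho'$ close to the range of $\chi$. This preserves positivity and (4.7), and gives the inequality in (4.8). $\square$

## 5 Existence and non-uniqueness in the bounded domain

### 5.1 Localization

Write $L=1+\rho'(\chi)\operatorname{div}u$ and $\Gamma=\gamma(\chi)+\frac12b'(\chi)\mathbf C\varepsilon(u):\varepsilon(u)$. If $\chi>0$ and $\chi_t\le0$, then (1.1c) follows from
$$\chi_t-\Delta\chi+\Gamma=\theta L.\tag{5.1}$$
The sources can absorb cutoff errors in (1.1a) and (1.1b). However, (5.1) must hold exactly, and $g$ must be nonnegative.

**Lemma 5.1.** *After increasing $\gamma$ on $[0,1/4)$, and for small $T$, there are smooth sources $g\ge0$ and $\ell$ and an almost classical solution with the following properties. The solution is $C^\infty$ away from $(0,0)$ and satisfies (5.1). For $r\le r_0$ it equals the solution of Lemma 4.5, and the sources vanish. Moreover $\chi_t<0$ for $x\ne0$, and $|\operatorname{div}u|\le C/\eta$ with $C$ independent of $R$ and $\eta$.*

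**Proof.** Denote the self-similar solution by $(\bar\theta,\bar u,\bar\chi)$, and set $u=\zeta(r/(2r_0))\bar u$. We always define $g$ and $\ell$ by (1.1a) and (1.1b). At $t=0$ the function $\bar\chi$ is constant, so $\bar\theta L=\bar\chi_t<0$. Thus $L<0$ near $\{r=r_0,\ t=0\}$.

*Step 1: leaving the ball.* Let $\psi(z)=e^{-1/z}$ for $z>0$ and $\psi(z)=0$ otherwise. Put $\chi^\flat=\bar\chi-\psi(r-r_0)$. Let $\theta^\flat=\bar\theta$ for $r\le r_0$, and define $\theta^\flat$ by (5.1) for $r$ slightly larger and $|t|$ small.

Then $g$ is a smooth function of $x,t,\psi,\dots,\psi^{(4)}$ which vanishes when $\psi,\dots,\psi^{(4)}$ do. It is affine in $\psi^{(4)}$, with coefficient $-\kappa/L>0$. As $z\downarrow0$, the derivative $\psi^{(4)}$ is positive and dominates the lower ones. Hence there is $r_2\in(r_0,2r_0)$ such that, for $r_0<r\le r_2$ and small $|t|$,
$$g>0,\qquad\theta^\flat>0,\qquad L<0,\qquad\chi^\flat_t<0,\qquad\chi^\flat>1/4 .$$

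*Step 2: extension at $t=0$.* Extend $\theta^\flat(\cdot,0)$ beyond $B_{r_2}$ to a smooth positive function $\theta^0$ which is constant for $r\ge2r_0$. We need an extension $\chi^0$ of $\chi^\flat(\cdot,0)$ with
$$\Delta\chi^0-\Gamma+\theta^0L<0 .$$
On a thin shell beyond $r_2$, the function $\chi^\flat(\cdot,0)-N\psi(r-r_2)$ has this property for every $N>0$ as long as it stays positive, because $\psi''$ dominates $\psi$. For large $N$ it falls below $1/8$ inside the shell. From there we continue it to a constant, with values in $(0,1/8)$. Now add to $\gamma$ a nonnegative smooth function which is supported in $[0,1/4)$ and large on $[0,1/8]$. The inequality then holds for all $r\ge r_0$.

*Step 3: an approximate solution.* Fix $r_1\in(r_0,r_2)$. Choose $\theta^\natural$, smooth away from $(0,0)$, equal to $\theta^\flat$ for $r\le r_1$, equal to $\theta^0$ at $t=0$, and independent of $x$ near $\partial\Omega$. Taking $\theta^\natural_t(\cdot,0)\ge\theta_t^\flat(\cdot,0)$ for $r\le r_2$, and large enough further out, we achieve $g(\cdot,0)>0$ for all $r>r_0$.

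With $\theta^\natural$ and $u$ given, (5.1) determines from $\chi^0$ a formal Taylor series in $t$. By Borel's lemma there is a function $\chi^\natural$ with this series. We can take it equal to $\chi^\flat$ for $r\le r_1$, and equal to the solution of the ODE $\chi_t=\theta^\natural-\gamma(\chi)$ near $\partial\Omega$. Its residual in (5.1) vanishes to infinite order at $t=0$. It is supported in $r\ge r_1$, away from $\partial\Omega$.

*Step 4: correction.* Multiply the residual by a cutoff in time which vanishes near $-2T$ and equals $1$ on $[-T,T]$. The product is $O(T^N)$ in $C^N$ on $[-2T,T]$, for every $N$. Solve the semilinear heat equation for a correction $z$ that removes this product, in $(\Omega\setminus\overline B_{r_0})\times(-2T,T)$ with zero initial and boundary values. For small $T$ the solution exists, and $z$ is $O(T^N)$ in $C^N$ for every $N$.

Put $\chi=\chi^\natural+\zeta_1z$. Here $\zeta_1\in C_c^\infty(\Omega\setminus\overline B_{r_0})$ equals $1$ near the support of the residual and near $\{r_1\le r\le4r_0\}$. For $|t|\le T$, equation (5.1) now fails only on $\operatorname{supp}\nabla\zeta_1$. There $L<0$ or $L=1$, so an $O(T^N)$ change of $\theta^\natural$ restores (5.1). For small $T$, the strict inequalities for $g$, $\theta$, $\chi$ and $\chi_t$ persist on the compact set where modifications were made. $\square$

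### 5.2 The linearized system

Let $(\theta,u,\chi)$ be the solution of Lemma 5.1. For $t>0$ set
$$h=R\sqrt t,\qquad s=R^{-2}\log t,\qquad\text{so that }\partial_s=h^2\partial_t .$$
We seek further solutions of (1.1a), (1.1b), (5.1) and (1.2), with the same sources, in the form
$$\Big(\theta+\frac{\vartheta}{Rt},\ u+w,\ \chi+\varphi\Big).$$
The unknown is $Z=(\varphi,\vartheta,p,G)$, where $p=hw_t$ and $G=R\nabla w$. Let $|\cdot|_{\beta,t}$ be the $C^{\beta,\beta/2}$-norm on $\Omega\times[t-h^2,t]$ after parabolic rescaling by $h(t)$, and put
$$\|Z\|_t=|(\varphi,\vartheta,p)|_{5/2,t}+|G|_{3/2,t}.$$

Multiplying (5.1), (1.1a) and (1.1b) by $h^2$, $Rth^2$ and $h^3$, we obtain
$$\begin{aligned}
\partial_s\varphi-h^2\Delta\varphi-15Q(x/h)^4\varphi&=\mathcal E(\varphi,\vartheta,G)+f_1,\\
c\,\partial_s\vartheta-\kappa h^2\Delta\vartheta&=\mathcal E(\varphi,\partial_s\varphi,\vartheta,h\nabla p,G)+f_2,\\
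\partial_sp-h^2\operatorname{div}(a(\chi)\mathbf D\varepsilon(p))&=\mathcal E(p)+h\operatorname{div}\mathcal E(\varphi,\vartheta,G)+f_3,\\
\partial_sG&=R\,h\nabla p,
\end{aligned}\tag{5.2}$$
with $\partial_n\varphi=\partial_n\vartheta=0$ and $p=0$ on $\partial\Omega$. Each $\mathcal E$ is a linear combination of its arguments with variable coefficients. The right-hand side $f=\mathcal N(Z)$ collects the terms of order at least two.

The components $f_1,f_2$ are smooth functions of $\varphi,\partial_s\varphi,\vartheta,h\nabla p,G$, and $f_3$ is $h\operatorname{div}$ of a smooth function of $\varphi,\vartheta,h\nabla p,G$. These functions depend smoothly on $t,\chi,\nabla u,t\theta,t\chi_t,t\nabla u_t$, all of which are bounded in the rescaled norms. Hence, for small arguments and uniformly in $t$,
$$|\mathcal N(Z)-\mathcal N(\tilde Z)|_{1/2,t}\le C_{R,\eta}\big(\|Z\|_t+\|\tilde Z\|_t\big)\|Z-\tilde Z\|_t.\tag{5.3}$$

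**Lemma 5.2.** *Let $\tau>0$. If first $R\le\tau$, then $\eta$, and then $T$ are chosen small, all coefficients of the terms $\mathcal E$ have norm at most $\tau$ in $|\cdot|_{1/2,t}$ for $0<t\le T$. The same holds in $|\cdot|_{3/2,t}$ for the coefficient of $\partial_s\varphi$, for the coefficients under the divergence, and for the rescaled first derivatives of $a(\chi)$.*

**Proof.** First let $r\le r_0$, and write $\Theta=\Theta[\chi]$. By (4.7) and (4.8), each coefficient is a sum of a constant $O(R^2)$, a term $O_R(\eta)$, a term $O_{R,\eta}(t)$, and possibly one of the functions
$$\frac{RF}\Theta,\qquad Rt(2\delta\chi_t-F),\qquad-\frac{h^2\chi_tF}\Theta,\qquad-Rth^2W\chi_t,\qquad h^2W-15Q(x/h)^4,\tag{5.4}$$
where
$$W=\frac{F_r}{\chi_r}-\frac{F\,\Theta_r}{\Theta\,\chi_r}.$$
We claim that the functions (5.4) are $O(R^{1/2})$. They have degree $0$, so it suffices to work at $t=1$, on all of $\mathbb R^3$.

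For $r\le1$, write $Q=Q(x/R)$ and $n=\chi^\sigma_r/r$. The function $n$ is smooth and bounded below by a positive constant, uniformly in $\sigma$. From (4.6),
$$\frac{\chi_r}r=n+R^{-1/2}Q^3,\qquad\chi_t=-\frac{r\chi_r}2,\qquad F=F[\chi^\sigma]-R^{-1/2}\Big(3Q^5+\frac{r^2}2Q^3\Big),$$
$$\frac{F_r}r=15R^{-5/2}Q^7+O\big(1+R^{-1/2}Q^3\big).$$
These bounds are stable under the rescaled derivative $R\nabla$. They give $\chi_t=O(1)$, $F=O(R^{-1/2})$, $rF/\chi_r=O(1)$ and $q[\chi]-q[\chi^\sigma]=O(R)$.

For $r\ge1$, the difference $\chi-\chi^\sigma$ is $O(R^{5/2})$ with all derivatives. Thus $q[\chi]$ is Lipschitz, uniformly in $R$. By Lemma 4.1, $\Theta$ is bounded in $Y^{5/2}_{-2}$, and so $\Theta_r/r$ is bounded in $C^{1/2}(B_1)$. Consequently, for $r\le1$,
$$R^2W-15Q^4=-\frac{15\,nQ^4}{n+R^{-1/2}Q^3}+O(R^2)=O(R^{1/2}).$$
For $r\ge1$, the functions $F$, $\chi_t$, $F/\Theta$ and $W=\Theta\,\partial_\omega(F/\Theta)/\partial_\omega\chi$ are uniformly bounded with their derivatives, and $Q^4=O(R^4)$. The claim follows. In $B_{r_0}$, the function $a(\chi)$ is a fixed profile, so its rescaled derivatives are $O(R)$.

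For $r\ge r_0$ the solution is smooth. There every coefficient is $O(R^2)+O_R(\eta)+O_{R,\eta}(t)$, except for the coefficient $RL$ of $\vartheta$ in the first equation. By (4.8) and Lemma 5.1, $|RL|\le CR^{1/2}$. All rescaled derivatives in this region tend to $0$ with $t$. $\square$

### 5.3 A priori estimates

We now treat (5.2) as a linear system with given $f$. Let
$$\lambda=\frac{\lambda_0}{R^2},\qquad\Phi_h=\zeta(r/r_0)\,\Phi(x/h),$$
$$M(t)=h^{-3}\int_\Omega\varphi\,\Phi_h,\qquad E(t)^2=h^{-3}\int_\Omega\big(\varphi^2+c\vartheta^2+|p|^2+|G|^2\big).$$
We may assume $\lambda\ge10$ and $T\le1$.

**Lemma 5.3.** *Let $\tau$ be small, let $R,\eta,T$ be as in Lemma 5.2, and let $Z$ be a solution of (5.2) on $[t_0,T]$, $t_0>0$, with finite norms $\|Z\|_t$. After decreasing $T$, the following estimates hold with $C$ independent of $\tau,R,\eta,t_0$.*

*(i) First a priori estimate:*
$$\tfrac12\partial_sE^2\le\lambda_0M^2+C\tau E^2+Ch^{-3/2}\|f\|_{L^2}E.$$
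*If $f=0$, then also $|\partial_sM-\lambda_0M|\le C\tau E$.*

*(ii) Second a priori estimate: if $\mathfrak m>0$ and $t^{-\lambda/2}\mathfrak m(t)$ is nondecreasing, then*
$$\sup_t\frac{\|Z\|_t}{\mathfrak m(t)}\le C\sup_t\frac{E(t)+|f|_{1/2,t}}{\mathfrak m(t)}+C\frac{\|Z\|_{t_0}}{\mathfrak m(t_0)},$$
*where the time intervals in the norms are cut off at $t_0$.*

**Proof of the first a priori estimate.** Test (5.2) with $h^{-3}(\varphi,\vartheta,p,G)$. By Korn's inequality, the dissipation controls
$$D=h^{-1}\int_\Omega\big(|\nabla\varphi|^2+|\nabla\vartheta|^2+|\nabla p|^2\big).$$
In the term containing $\vartheta\,\partial_s\varphi$, substitute the first equation and integrate by parts. All coupling terms are then bounded by $C\tau(E^2+D)$, apart from those containing $f$.

Next apply (2.1) to the rescaling of $\zeta(r/r_0)\varphi$. For small $h$ this yields
$$h^{-3}\int_\Omega\big(15Q(x/h)^4\varphi^2-h^2|\nabla\varphi|^2\big)\le\lambda_0M^2+\tau(E^2+D).$$
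We use this inequality with a factor $1-C\tau$. The remaining dissipation absorbs all multiples of $D$, which proves the first assertion.

For the second assertion, test the first equation with $h^{-3}\Phi_h$. The cutoff errors tend to $0$ with $h$, and the time dependence of $h$ contributes $O(R^2)E$. $\square$

**Proof of the second a priori estimate.** We use the local Schauder estimates for parabolic systems [12]. They bound the $C^{5/2,5/4}$-norm on a unit cylinder by the $C^{1/2,1/4}$-norm of the right-hand side and the $L^2$-norm of the solution on a larger cylinder. If the cylinder meets the initial time, the $C^{5/2}$-norm of the initial values is added.

Apply them to the first three equations of (5.2), whose principal part is triangular, with $G$ regarded as given. The constants are uniform, because the domains $\Omega/h$ are uniformly smooth and $\min a$ was fixed in Section 4.3. Apart from the initial values, we obtain
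$$|(\varphi,\vartheta,p)|_{5/2,t}\le C\sup_{t-2h^2\le t'\le t}\big(E(t')+|f|_{1/2,t'}+\tau|G|_{3/2,t'}\big).$$
The last equation of (5.2) gives
$$|G|_{3/2,t}\le C\frac t{t_0}\|Z\|_{t_0}+C|p|_{5/2,t}+C\int_{s(t_0)}^{s}\frac t{t'}\,|p|_{5/2,t'}\,ds'.$$
Here the factor $t/t'=e^{R^2(s-s')}$ accounts for the change of scale. Since $\mathfrak m(t')\le e^{-\lambda_0(s-s')/2}\mathfrak m(t)$, the weighted supremum of $|G|_{3/2,t}$ is controlled by that of $|p|_{5/2,t}$ and the initial values. For small $\tau$, the term $\tau|G|_{3/2,t'}$ is absorbed. $\square$

### 5.4 The passage $t_0\downarrow0$

For $t_0>0$ and compatible data, (5.2) has a unique classical solution on $[t_0,T]$. This follows from [12] and iteration on the time integral defining $G$.

**Lemma 5.4.** *If $\tau$ is small enough, the following hold. The constants may now depend on all parameters.*

1. *There is a solution $Z^*$ of (5.2) on $(0,T]$ with $f=0$ and $\|Z^*\|_t\le Ct^{0.9\lambda}$, such that*
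$$\min\{\varphi^*,\partial_s\varphi^*\}\ge C^{-1}t^{1.1\lambda}\qquad\text{for }|x|\le h.$$
2. *If $|f|_{1/2,t}\le t^{1.8\lambda}$, there is a solution $\mathcal Sf$ on $(0,T]$ with $\|\mathcal Sf\|_t\le Ct^{1.5\lambda}$. It depends linearly on $f$.*

**Proof.** (1) Solve (5.2) with $f=0$ and $Z(t_0)=(\Phi_h,0,0,0)$. For small $t_0$, this datum lies inside the cone
$$M>0,\qquad E^2\le(1+\sqrt\tau)M^2 .$$
In the cone, Lemma 5.3(i) gives $0.9\lambda_0M\le\partial_sM\le1.1\lambda_0M$. On its boundary it gives
$$\tfrac12\partial_s\big(E^2-(1+\sqrt\tau)M^2\big)\le(C\tau-\lambda_0\sqrt\tau)M^2<0 .$$
So the solution stays in the cone. After normalizing to $M(T)=1$, we have
$$(t/T)^{1.1\lambda}\le M(t)\le(t/T)^{0.9\lambda}.$$

Lemma 5.3(ii) with $\mathfrak m=M$ yields $\|Z\|_t\le CM(t)$, with $C$ independent of $\tau$. The cone condition also gives
$$h^{-3}\int_\Omega(\varphi-M\Phi_h)^2\le E^2-M^2\le\sqrt\tau\,M^2 .$$
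By interpolation, $\varphi/M-\Phi_h$ tends to $0$ with $\tau$ in the rescaled $C^2$-norm. For small $\tau$, the first equation of (5.2) therefore implies
$$\varphi\ge\tfrac12M\Phi_h,\qquad\partial_s\varphi\ge\tfrac12\lambda_0M\Phi_h\qquad\text{for }|x|\le h .$$
All bounds are independent of $t_0$. The Arzelà–Ascoli theorem gives $Z^*$ as $t_0\downarrow0$ along a subsequence.

(2) Replace $f$ by $(1-\zeta(t/t_0))f$ and solve with $Z(t_0)=0$. Since $|M|\le E$, Lemma 5.3(i) gives
$$t\,\partial_tE\le1.1\lambda E+Ct^{1.8\lambda-3/4}.$$
Hence $E\le Ct^{1.8\lambda-3/4}$. Lemma 5.3(ii) then gives the asserted bound, and we let $t_0\downarrow0$.

The difference of two solutions with this bound satisfies $t\,\partial_tE\le1.1\lambda E$ and $E=O(t^{1.5\lambda-3/4})$, so it vanishes. Thus $\mathcal S$ is well defined and linear. $\square$

**Proof of Theorem 3.3.** Fix $\tau$ as in Lemma 5.4, and then $R$. Next take $\eta$ so small that Lemma 5.2 applies and (4.7) gives $\|\rho\|_{C^m}+\|b-1\|_{C^m}<\eta_0$. Finally fix $T$. As initial data we take the values at $t=-T$ of the solution in Lemma 5.1. Assertion (1) follows from Lemmas 3.2, 4.5 and 5.1.

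- **Construction of the continuations.** Let $\varsigma>0$ be small. By (5.3) and Lemma 5.4, the map
$$Z'\mapsto\mathcal S\mathcal N(-\varsigma Z^*+Z')$$
is a contraction of the ball $\sup_tt^{-1.5\lambda}\|Z'\|_t\le\varsigma$. Its fixed point satisfies $\|Z'\|_t\le C\varsigma^2t^{1.5\lambda}$. Set $Z=-\varsigma Z^*+Z'$ and $w=\int_0^tp/h\,dt'$. Then $G=R\nabla w$, and we obtain a solution of (1.1a), (1.1b), (5.1) and (1.2) for $t>0$.

- **Regularity.** Since $\lambda\ge10$, the functions $\varphi$, $\vartheta/t$, $w$ and $w_t$, extended by zero to $t\le0$, belong to $C^{2,1}(\overline\Omega\times[-T,T])$ and have norm $O(\varsigma)$. The bounds of Definition 3.1, including the lower bound on the temperature and $0<\chi+\varphi<1$, therefore persist.

- **Irreversibility.** For $|x|\le h$ we have $\chi_t\le0$ and
$$\partial_s\varphi\le-C^{-1}\varsigma t^{1.1\lambda}+C\varsigma^2t^{1.5\lambda}<0 .$$
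For $|x|\ge h$, the function $\chi_t$ is bounded above by a negative constant. Indeed, $\chi_t=\partial_\omega\chi\,|x|^2d^{-4}$ in $B_{r_0}$, and $\chi_t<0$ on the compact remainder. Since $\varphi_t=O(\varsigma)$, we conclude that $(\chi+\varphi)_t\le0$ everywhere. Thus (1.1c) holds.

- **Distinctness.** By Lemma 5.4, $\varphi(0,t)/\varphi^*(0,t)\to-\varsigma$ as $t\downarrow0$. Solutions with different values of $\varsigma$ therefore differ at all small positive times.

This proves assertion (2). $\square$
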